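\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A regularity principle for majorant series on $\ell_p$\\ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a regularity principle which bounds the majorant series of a polynomial on $\ell_p$ by a product of one-variable factors. It gives the exact asymptotic behaviour of the Bohr radius of the unit ball of $\ell_p^n$ for every $1<p<\infty$; for $p<2$ a new explicit constant appears. It also determines, up to the boundary, the set of monomial convergence of the bounded holomorphic functions on the ball of $\ell_p$. For entire functions of bounded type and for $m$-homogeneous polynomials we find the set of monomial convergence exactly.
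\end{abstract}

\tableofcontents

\section{Introduction}

A power series in many variables may owe its boundedness entirely to cancellation. Since the work of Hilbert and Bohr, a recurring theme of complex analysis has been to measure what survives when the coefficients are replaced by their moduli. For $f=\sum_\alpha c_\alpha w^\alpha$ we write
\[
f^\sharp(z)=\sum_\alpha |c_\alpha z^\alpha|
\]
for the majorant series. The open unit balls of the complex spaces $\ell_p$ and $\ell_p^n$ are denoted by $B_p$ and $B_p^n$. This article deals with the following problem.

\begin{problem}\label{P}
Let $1<p<\infty$.
\begin{itemize}
\item[(a)] Find the exact asymptotic behaviour of the \emph{Bohr radius} $K(B_p^n)$, the largest $\rho$ such that $f^\sharp\le\|f\|_\infty$ on $\rho B_p^n$ for all $f\in H_\infty(B_p^n)$.
\item[(b)] Describe the \emph{set of monomial convergence}
\[
\mon H_\infty(B_p)=\{z\in B_p:\ f^\sharp(z)<\infty\text{ for all }f\in H_\infty(B_p)\}.
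\]
\end{itemize}
\end{problem}

Both questions have sharp answers on the polydisc. After \cite{BK,DFOOS}, Bayart, Pellegrino and Seoane-Sep\'ulveda \cite{BPS} proved
\begin{equation}\label{polydisc}
K(\mathbb D^n)\sim\sqrt{\log n/n},
\end{equation}
and a quantitative remainder was recently obtained in \cite{PT}. Let $z^*$ be the decreasing rearrangement of $|z|$. Bayart, Defant, Frerick, Maestre and Sevilla-Peris \cite{BDFMS} proved that a point $z$ of the open unit ball of $c_0$ is a point of monomial convergence if $\limsup\frac1{\log n}\sum_{j\le n}z_j^{*2}$ is smaller than $1$, and is not if it is larger than $1$. At the other end, on the ball of $\ell_1$ every point is a point of monomial convergence, by a theorem of Lempert \cite{Lem}.

For $1<p<\infty$ the known results are less precise. The order of $K(B_p^n)$, up to constant factors, was found by Defant and Frerick \cite{DF}; see \cite{Boas,Bay} for upper estimates and \cite{DGM} for recent extensions. For question (b), Defant, Maestre and Prengel \cite{DMP} found the critical summability exponent, and Bayart, Defant and Schl\"uters \cite{BDS} obtained logarithmic refinements. The closest earlier work is due to Galicer, Mansilla, Muro and Sevilla-Peris \cite{GMMS}. For $1<p\le2$ they identified the relevant Marcinkiewicz space and gave inner and outer estimates of $\mon H_\infty(B_p)$, which do not match.

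To state our answers, let a prime denote the conjugate exponent and put
\begin{equation}\label{const}
r=\min\{p,2\},\qquad \frac1s=\frac1p+\frac1{r'},\qquad
\kappa_p=\left(\frac r2\,\sup_{v>0}\frac{\log(1+v^2)}{v^r}\right)^{1/r}.
\end{equation}
Thus $s=1$ for $p\le2$ and $\kappa_p=1$ for $p\ge2$. For $p<2$ one has $\kappa_p<1$; for instance, $\kappa_{3/2}\approx0.648$. Our first application is the formula
\[
K(B_p^n)\sim\kappa_p\left(\frac{\log n}{n}\right)^{1/r'},
\]
which settles question (a). Its main content is the range $1<p<2$. For the second application, define
\begin{equation}\label{L}
L(z)=\limsup_{n\to\infty}\ \frac1{(\log n)^{1/r'}}\left(\sum_{j\le n}z_j^{*s}\right)^{1/s}.
\end{equation}
We show that $z\in B_p$ belongs to $\mon H_\infty(B_p)$ if
\[
\|z\|_p^p+\bigl(L(z)/\kappa_p\bigr)^p<1,
\]
and does not if this sum exceeds $1$. This answers question (b) with the precision of the theorem of \cite{BDFMS} for $c_0$. We do not decide the case of equality.

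The method resembles the regularity principle of Pellegrino, Santos, Serrano-Rodr\'iguez and Teixeira \cite{PSST}. They insert weights into a known inequality and use H\"older's inequality to change its exponents at no cost in the constant. Their weights are of two kinds: a term may be multiplied by a scalar, or repeated with a prescribed frequency. Different indices are then treated with different exponents, by means of Minkowski's inequality. We insert weights into Parseval's identity, giving each coordinate both an amplitude and a frequency. For $p<2$ the frequencies are indispensable, and their optimal choice produces $\kappa_p$.

Two ideas are borrowed. Treating the variable of largest index separately comes from \cite{BDS,DF}. For $p>2$, treating several variables at once, to make the hypercontractive loss small, comes from \cite{BPS,BDFMS}.

Section 2 contains the principle. Section 3 gives the random polynomials that show it is sharp. Sections 4 and 5 treat questions (a) and (b). In Section 6 we determine the sets of monomial convergence for homogeneous polynomials.

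\section{The Regularity Principle for majorant series}

From now on $1<p<\infty$ is fixed, $r$ and $s$ are as in \eqref{const}, and $\kappa=\kappa_p$. Note that $s<p$. Young's inequality gives
\begin{equation}\label{young}
\frac{(ab)^s}{s}\le\frac{a^p}{p}+\frac{b^{r'}}{r'}\qquad(a,b\ge0).
\end{equation}

For $x\ge0$, call a pair $(t,\omega)$ \emph{admissible} if $t>x$ and $0<\omega\le1$; when $p\ge2$ we also require $\omega=1$. We regard $t$ as an amplitude and $\omega$ as a frequency. Set
\[
\psi(x)=\frac12\inf_{(t,\omega)}\log\left[\left(1-\omega+\omega e^{2t^p/p}\right)\left(1+\frac{x^2}{\omega(t^2-x^2)}\right)\right],
\]
the infimum being over admissible pairs. Then $\psi\ge0$ and $\psi(0)=0$.

We shall use Weissler's inequality \cite{Wei} in its $n$-variable form \cite{Bay02}: if $1\le q<2$ and $G$ is a holomorphic polynomial on $\C^n$, then
\begin{equation}\label{weissler}
\bigl\|G(\sqrt{q/2}\;\cdot\,)\bigr\|_{L_2(\mathbb T^n)}\le\|G\|_{L_q(\mathbb T^n)}.
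\end{equation}

\begin{theorem}[Regularity Principle]\label{RP}
Assume that either $2\le q<\infty$ and $\theta=1$, or $p\ge2$, $1\le q<2$ and $\theta=\sqrt{q/2}$. Let $F=(F_j)_j$ be a countable family of polynomials on $\C^n$ such that
\[
\|F(w)\|_q\le\exp\left(\|w\|_p^p/p\right)\qquad(w\in\C^n).
\]
Then, for all $x\in[0,\infty)^n$,
\[
\left(\sum_jF_j^\sharp(\theta x)^q\right)^{1/q}\le\exp\left(\sum_{i=1}^n\psi(x_i)\right).
\]
\end{theorem}

\begin{proof}
Choose an admissible pair $(t_i,\omega_i)$ for each $x_i$, and put
\[
U=\prod_i\left(1-\omega_i+\omega_ie^{2t_i^p/p}\right),\qquad
V=\prod_i\left(1+\frac{x_i^2}{\omega_i(t_i^2-x_i^2)}\right).
\]
It suffices to bound the left-hand side by $\sqrt{UV}$.

Let $w_1,\dots,w_n$ be independent random variables. With probability $\omega_i$ the variable $w_i$ is uniformly distributed on the circle of radius $t_i$, and otherwise it is $0$. The monomials $w^\alpha$ are orthogonal, and
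\[
\E|w^\alpha|^2=\prod_{i:\,\alpha_i>0}\omega_it_i^{2\alpha_i},\qquad
\sum_\alpha\frac{x^{2\alpha}}{\E|w^\alpha|^2}=V.
\]
By the Cauchy--Schwarz inequality, every polynomial $G$ satisfies
\begin{equation}\label{CS}
G^\sharp(x)^2\le V\,\E|G(w)|^2.
\end{equation}

If $q\ge2$, we apply \eqref{CS} to each $F_j$ and use Minkowski's inequality in $\ell_{q/2}$:
\[
\left(\sum_jF_j^\sharp(x)^q\right)^{2/q}\le V\,\E\|F(w)\|_q^2\le V\,\E\,e^{2\|w\|_p^p/p}=UV.
\]

If $q<2$, then all $\omega_i$ equal $1$, so $e^{2\|w\|_p^p/p}=U$ almost surely. We apply \eqref{CS} to $F_j(\theta\,\cdot)$ and use \eqref{weissler}:
\[
\sum_jF_j^\sharp(\theta x)^q\le V^{q/2}\sum_j\E|F_j(w)|^q\le(UV)^{q/2}.\qedhere
\]
\end{proof}

The applications use the following form, in which the degree enters only through a geometric factor.

\begin{theorem}[Homogeneous Regularity Principle]\label{HRP}
Let $q,\theta$ be as in Theorem \ref{RP}. Let $Q=(Q_j)_j$ be a countable family of $d$-homogeneous polynomials on $\C^n$ with $\|Q(w)\|_q\le\|w\|_p^d$. Suppose that $x\in[0,\infty)^n$, $R>0$ and $E\ge0$ satisfy
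\begin{equation}\label{hyp}
\sum_{i=1}^n\psi(\tau x_i)\le\frac{(\tau R)^p}{p}+E\qquad\text{for all }\tau>0.
\end{equation}
Then
\[
\left(\sum_jQ_j^\sharp(\theta x)^q\right)^{1/q}\le R^de^E.
\]
\end{theorem}

\begin{proof}
The case $d=0$ is trivial. For $d\ge1$ and $b\ge0$ we have $b^d\le(d/e)^{d/p}e^{b^p/p}$. Hence Theorem \ref{RP} applies to $(e/d)^{d/p}Q$ at the point $\tau x$, and gives
\[
\left(\sum_jQ_j^\sharp(\theta x)^q\right)^{1/q}\le\tau^{-d}(d/e)^{d/p}e^{(\tau R)^p/p+E}.
\]
Take $\tau=d^{1/p}/R$.
\end{proof}

To verify \eqref{hyp} we need the behaviour of $\psi$ at infinity and at zero.

\begin{lemma}\label{psi}
For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $x\ge0$,
\begin{align}
\psi(x)&\le(1+\varepsilon)\frac{x^p}{p}+C_\varepsilon,\label{large}\\
\psi(x)&\le(1+\varepsilon)\frac{(x/\kappa)^s}{s}+C_\varepsilon x^p.\label{small}
\end{align}
\end{lemma}

\begin{proof}
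We may assume $x>0$. For \eqref{large}, take $\omega=1$ and $t=(1+\varepsilon)^{1/p}x$.

By \eqref{large}, $\psi(x)/x^p$ is bounded on each interval $[x_0,\infty)$ with $x_0>0$. So for \eqref{small} it suffices to prove that $\psi(x)\le(1+o(1))(x/\kappa)^s/s$ as $x\to0$.

If $p\ge2$, take $\omega=1$ and $t=x^{s/p}$. Then $t^p=x^2/t^2=x^s$, and
\[
\psi(x)\le\frac{x^s}{p}-\frac12\log(1-x^s)=(1+o(1))\frac{x^s}{s}.
\]

If $p<2$, the supremum in \eqref{const} is attained at some $v>0$. Take $t=\kappa v$ and $\omega=x/(\kappa v^2)$, an admissible pair for small $x$. Then $e^{2t^p/p}=1+v^2$, and
\[
\psi(x)\le\frac12\log\left[\left(1+\frac x\kappa\right)\left(1+\frac x\kappa\cdot\frac{t^2}{t^2-x^2}\right)\right]=(1+o(1))\frac x\kappa.\qedhere
\]
\end{proof}

The families $Q$ will consist of derivatives. Let $P$ be an $m$-homogeneous polynomial on $\ell_p$, and let $\|P\|$ be its supremum on $B_p$. For $1\le k\le m$ and $\|h_1\|_p,\dots,\|h_k\|_p\le1$,
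\begin{equation}\label{cauchy}
|D^kP(w)(h_1,\dots,h_k)|\le(em)^k\|P\|\,\|w\|_p^{m-k}.
\end{equation}
Indeed, for $\|w\|_p=1$, apply Cauchy's estimate to $\zeta\mapsto P(w+\sum_l\zeta_lh_l)$ on the polydisc of radius $1/m$. This gives the bound $m^k(1+k/m)^m\|P\|$, and homogeneity does the rest.

\section{A sharp Kahane--Salem--Zygmund inequality}

Random polynomials on $\ell_r^n$ were estimated by Boas \cite{Boas} and Bayart \cite{Bay}. We need the correct exponential dependence on the degree, which for $r<2$ includes the factor $\kappa^m$.

Two standard facts will be used (see \cite{LT,AT}). First, in any normed space a Rademacher average is at most $\sqrt{\pi/2}$ times the corresponding Gaussian average. Second, by the Sudakov--Fernique inequality, if two centred real Gaussian processes satisfy $\E(X_y-X_{y'})^2\le\E(Y_y-Y_{y'})^2$ for all $y,y'$, then $\E\sup X\le\E\sup Y$.

Write $y^A=\prod_{j\in A}y_j$, and let $\mathsf e_m(y)=\sum_{|A|=m}y^A$ be the elementary symmetric polynomial.

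\begin{theorem}\label{KSZ}
For $2\le m\le n$ there is a polynomial $P(y)=\sum_{A\subset\{1,\dots,n\},\,|A|=m}\pm y^A$ with
\[
\sup_{\|y\|_r\le1}|P(y)|\le M(m,n):=C_r\sqrt m\;n^{1/r'}\kappa^{m-1}\left(\frac e{m-1}\right)^{(m-1)/r},
\]
where $C_r$ depends only on $r$.
\end{theorem}

\begin{proof}
Put $k=m-1$. By \eqref{const}, $\log(1+v^2)\le\frac2r(\kappa v)^r$ for all $v\ge0$. Hence, if $\|y\|_r\le1$ and $\tau>0$,
\[
\mathsf e_k(|y_1|^2,\dots,|y_n|^2)\le\tau^{-2k}\prod_j(1+\tau^2|y_j|^2)\le\tau^{-2k}e^{2(\kappa\tau)^r/r}.
\]
For $\tau=k^{1/r}/\kappa$ the right-hand side equals $N^2$, where $N=\kappa^k(e/k)^{k/r}$.

Consider the map $y\mapsto(y^A)_{|A|=m}$ with values in $\ell_2$. At a point of the unit ball of $\ell_r^n$, its derivative in the direction $h$ has squared norm
\[
\sum_{|A|=m}\Bigl|\sum_{j\in A}h_jy^{A\setminus\{j\}}\Bigr|^2\le m\sum_{|A|=m}\sum_{j\in A}|h_j|^2|y^{A\setminus\{j\}}|^2\le mN^2\|h\|_2^2.
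\]
The ball is convex, so on it $\sum_A|y^A-y'^A|^2\le mN^2\|y-y'\|_2^2$.

Let $g_A$, $\gamma_j$, $\gamma_j'$ be independent standard real Gaussian variables, and put $G_j=\gamma_j+i\gamma_j'$. We compare the processes
\[
X_y=\operatorname{Re}\sum_Ag_Ay^A,\qquad Y_y=\sqrt m\,N\operatorname{Re}\sum_jG_jy_j.
\]
The Sudakov--Fernique inequality gives
\[
\E\sup_{\|y\|_r\le1}X_y\le\sqrt m\,N\,\E\|G\|_{r'}\le\sqrt m\,N\,n^{1/r'}\bigl(\E|G_1|^{r'}\bigr)^{1/r'}.
\]
By homogeneity, $\sup X_y=\sup|\sum_Ag_Ay^A|$. It remains to pass from Gaussian variables to signs.
\end{proof}

The degree relevant to Problem \ref{P} is $m=\lfloor\log n\rfloor$. Then $n^{1/m}\to e$, and therefore
\begin{equation}\label{root}
M(m,n)^{1/m}=(1+o(1))\,e\,\kappa\,m^{-1/r}.
\end{equation}

\section{Sharp asymptotics of the Bohr radius}

We recall Wiener's inequality (see \cite{BK}), applied on complex lines through the origin. If $\|f\|_\infty\le1$ and $f=c_0+\sum_{m\ge1}P_m$ is the expansion into homogeneous polynomials, then $\|P_m\|\le1-|c_0|^2$ for all $m\ge1$.

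\begin{theorem}\label{bohr}
For every $1<p<\infty$,
\[
\lim_{n\to\infty}K(B_p^n)\left(\frac n{\log n}\right)^{1/r'}=\kappa_p.
\]
\end{theorem}

\begin{proof}
\emph{Upper estimate.} Let $m=\lfloor\log n\rfloor$ and let $P$ be given by Theorem \ref{KSZ}. The polynomial $f(w)=P(n^{1/p-1/r}w)$ is bounded by $M(m,n)$ on $B_p^n$. Evaluating $f^\sharp$ at the vector with all coordinates equal to $K(B_p^n)n^{-1/p}$, we get
\[
K(B_p^n)^m\binom nmn^{-m/r}\le M(m,n).
\]
Since $\binom nm^{1/m}\sim en/m$, formula \eqref{root} gives $K(B_p^n)\le(1+o(1))\kappa(m/n)^{1/r'}$.

\medskip
\emph{Lower estimate for $p\ge2$.} For $z\in B_p^n$, the function $y\mapsto f(z_1y_1,\dots,z_ny_n)$ is bounded by $\|f\|_\infty$ on $\mathbb D^n$. Thus $K(B_p^n)\ge K(\mathbb D^n)$, and \eqref{polydisc} applies.

\medskip
\emph{Lower estimate for $p<2$.} Fix $0<\lambda<1$ and put $\rho=\lambda\kappa(\log n/n)^{1/p'}$. Choose $\varepsilon>0$ and $0<\mu<R<1$ with $(1+\varepsilon)\lambda=\mu^2$.

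Let $x\ge0$ satisfy $\|x\|_p\le\rho$. Then $\|x\|_1\le\lambda\kappa(\log n)^{1/p'}$. By \eqref{small} and \eqref{young}, for all $\tau>0$,
\begin{align*}
\sum_i\psi(\tau x_i)&\le\tau\mu\cdot\mu(\log n)^{1/p'}+C_\varepsilon\tau^p\rho^p\\
&\le\frac{\tau^p}p\left(\mu^p+pC_\varepsilon\rho^p\right)+\frac{\mu^{p'}}{p'}\log n.
\end{align*}
Since $\rho\to0$, condition \eqref{hyp} holds for all large $n$, uniformly in $x$, with this $R$ and with $E=\mu^{p'}(\log n)/p'$.

Let $f=c_0+\sum P_m$ with $\|f\|_\infty\le1$. By \eqref{cauchy},
\[
\|(\partial_jP_m(w))_j\|_{p'}\le em\|P_m\|\,\|w\|_p^{m-1}.
\]
H\"older's inequality and Theorem \ref{HRP} with $q=p'$ now give
\[
P_m^\sharp(x)\le\sum_jx_j(\partial_jP_m)^\sharp(x)\le\rho\cdot em\|P_m\|\,R^{m-1}n^{\mu^{p'}/p'}.
\]
Summing over $m$ and using Wiener's inequality, we obtain
\[
f^\sharp(x)\le|c_0|+(1-|c_0|^2)\,\frac{e\,\rho\,n^{\mu^{p'}/p'}}{(1-R)^2}.
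\]
The last fraction tends to $0$, because $\mu<1$. Once it is at most $1/2$, we have $f^\sharp(x)\le1$. Hence $K(B_p^n)\ge\rho$ for all large $n$, and $\lambda<1$ was arbitrary.
\end{proof}

\section{The sharp domain of monomial convergence}

\begin{theorem}\label{main}
Let $1<p<\infty$ and $z\in B_p$, and let $L(z)$ be given by \eqref{L}.
\begin{itemize}
\item[(a)] If $\|z\|_p^p+(L(z)/\kappa_p)^p<1$, then $z\in\mon H_\infty(B_p)$.
\item[(b)] If $z\in\mon H_\infty(B_p)$, then $\|z\|_p^p+(L(z)/\kappa_p)^p\le1$.
\end{itemize}
\end{theorem}

The criterion is attained on natural sequences. If $z_j^*\sim c\,j^{-1/s}(\log j)^{-1/p}$, then $L(z)=c(r'/s)^{1/s}$. Note also that changing finitely many coordinates can move a point of $B_p$ out of the set.

For $p>2$ the proof uses the Bohnenblust--Hille inequality, which we recall.

\begin{theorem}[\cite{BH}]\label{BH}
For every $k$ there is a constant $b_k$ such that, for all $N$ and all $k$-linear forms $A$ on $\ell_\infty^N$,
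\[
\left(\sum_{i_1,\dots,i_k}|A(e_{i_1},\dots,e_{i_k})|^{\frac{2k}{k+1}}\right)^{\frac{k+1}{2k}}\le b_k\|A\|.
\]
\end{theorem}

Coordinate embeddings and coordinate projections of $\ell_p$ are contractive, and $f^\sharp(z)$ depends only on $|z|$. We may therefore assume that $z=z^*$. We write $S_n(z)=(\sum_{j\le n}z_j^s)^{1/s}$. The next lemma converts the hypothesis of (a) into \eqref{hyp}.

\begin{lemma}\label{convert}
Let $x=x^*$ satisfy $\|x\|_p^p+(L(x)/\kappa)^p<1$. There are $R,\delta\in(0,1)$ and $C\ge0$ such that
\[
\sum_{i\le n}\psi(\tau x_i)\le\frac{(\tau R)^p}p+\frac{1-\delta}{r'}\log n+C\qquad(n\ge1,\ \tau>0).
\]
\end{lemma}

\begin{proof}
Choose $\lambda>L(x)/\kappa$ with $\|x\|_p^p+\lambda^p<1$. Take $\varepsilon,\delta>0$ so small that $(1+\varepsilon)\|x\|_p^p+\lambda^p<1$ and, for all $n$ beyond some $n_0$,
\[
(1+\varepsilon)^{1/s}S_n(x)/\kappa\le\lambda\bigl((1-\delta)\log n\bigr)^{1/r'}.
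\]
Next choose $h$ so large that
\[
R^p:=(1+\varepsilon)\|x\|_p^p+\lambda^p+pC_\varepsilon\sum_{i>h}x_i^p<1.
\]
Apply \eqref{large} to the indices $i\le h$ and \eqref{small} to the others. For $n\ge n_0$ this gives
\[
\sum_{i\le n}\psi(\tau x_i)\le\frac{\tau^p(R^p-\lambda^p)}p+hC_\varepsilon+\frac1s\Bigl(\tau\lambda\bigl((1-\delta)\log n\bigr)^{1/r'}\Bigr)^s,
\]
and \eqref{young} yields the assertion. Since $\psi\ge0$, the values $n<n_0$ are covered by enlarging $C$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}(a).} We first fix the parameters.
\begin{itemize}
\item If $p\le2$, let $k=1$, $q=p'$ and $\theta=1$.
\item If $p>2$, let $q=2k/(k+1)$ and $\theta=\sqrt{q/2}$, where $k\ge2$ is so large that $z/\theta$ still satisfies the strict inequality in (a).
\end{itemize}
Let $R,\delta$ be given by Lemma \ref{convert} for $x=z/\theta$, and put $\eta=\delta/(4kr')$. If $p\le2$, let $u_j=1$. If $p>2$, let $u_j=cj^{-1/p-\eta}$, with $c$ chosen so that $\|u\|_p=1$. Below, $C$ denotes constants that may depend on $z$ and on these parameters, but not on $m$ or $n$.

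Since $j^{1/s}z_j\le S_j(z)$ and $L(z)<\infty$, we have $z_j\le Cj^{-1/s+\eta}$. We claim that
\begin{equation}\label{tail}
\left(\sum_{j\ge n}(z_j/u_j)^{q'}\right)^{k/q'}\le Cn^{-(1-\delta/2)/r'}.
\end{equation}
For $p\le2$ we have $q'=p$, and the left-hand side is at most $Cn^{-1/p'+\eta}$. For $p>2$ we have $z_j/u_j\le Cj^{-1/2+2\eta}$ and $q'=2k/(k-1)$. The series converges because $4k\eta<1$, and the left-hand side is at most $Cn^{-1/2+2k\eta}$. In both cases \eqref{tail} follows.

Let $f=\sum_mP_m$ with $\|f\|_\infty\le1$, so that $\|P_m\|\le1$. For $\mathbf i=(i_1,\dots,i_k)$ write $\partial_{\mathbf i}=\partial_{i_1}\cdots\partial_{i_k}$, $u_{\mathbf i}=u_{i_1}\cdots u_{i_k}$ and $z_{\mathbf i}=z_{i_1}\cdots z_{i_k}$. For $m\ge k$ we have
\begin{equation}\label{deriv}
\bigl\|\bigl(u_{\mathbf i}\,\partial_{\mathbf i}P_m(w)\bigr)_{\mathbf i}\bigr\|_q\le Cm^k\|w\|_p^{m-k}.
\end{equation}
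For $p\le2$ this is \eqref{cauchy}. For $p>2$ it follows from \eqref{cauchy} and Theorem \ref{BH}, applied to the form $(y_1,\dots,y_k)\mapsto D^kP_m(w)(uy_1,\dots,uy_k)$.

Write each monomial of $P_m$ as $w_{i_1}\cdots w_{i_m}$ with $i_1\ge\dots\ge i_m$. For $n$ a power of $2$, let $\Sigma_{m,n}$ be the contribution to $P_m^\sharp(z)$ of the monomials with $n\le i_k<2n$. Such a monomial is $w_{i_1}\cdots w_{i_k}w^\beta$, where $\mathbf i\in[n,\infty)^k$ and $\beta$ is supported in $[1,2n]$. The modulus of its coefficient is at most that of the coefficient of $w^\beta$ in $\partial_{\mathbf i}P_m$. Hence
\[
\Sigma_{m,n}\le\sum_{\mathbf i\in[n,\infty)^k}\frac{z_{\mathbf i}}{u_{\mathbf i}}\,\bigl(u_{\mathbf i}\,\partial_{\mathbf i}P_m\bigr)^\sharp(z_1,\dots,z_{2n},0,0,\dots).
\]
Apply H\"older's inequality with exponents $q'$ and $q$. The first factor is bounded by \eqref{tail}. The second is bounded by Theorem \ref{HRP} on $\C^{2n}$, whose hypotheses are supplied by \eqref{deriv} and Lemma \ref{convert}. We obtain
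\[
\Sigma_{m,n}\le Cn^{-(1-\delta/2)/r'}\cdot m^kR^{m-k}n^{(1-\delta)/r'}=Cm^kR^{m-k}n^{-\delta/(2r')}.
\]
This is summable over $m\ge k$ and $n=1,2,4,\dots$.

It remains to consider the degrees $1\le m<k$, which occur only for $p>2$. Theorem \ref{BH} for $m$-linear forms and H\"older's inequality give $P_m^\sharp(z)\le C\|z/u\|_{2m/(m-1)}^m$, the exponent being $\infty$ for $m=1$. This is finite by \eqref{tail}, since $2m/(m-1)\ge q'$. \hfill$\square$

\bigskip
\noindent\textit{Proof of Theorem \ref{main}(b).} The seminorm $f\mapsto f^\sharp(z)$ is finite and lower semicontinuous on $H_\infty(B_p)$. By the Baire category theorem, there is $C$ such that
\begin{equation}\label{ubp}
f^\sharp(z)\le C\|f\|_\infty
\end{equation}
for all $f\in H_\infty(B_p)$. We shall use \eqref{ubp} only for polynomials.

We may assume $L(z)>0$, so that $b=\|z\|_p\in(0,1)$. Fix $0<\lambda<L(z)$. Let $n\to\infty$ along a sequence on which $S_n(z)\ge\lambda(\log n)^{1/r'}$, and put $m=\lfloor\log n\rfloor$. The test polynomial will have one factor in the first $m$ variables and one in the variables indexed by $J=\{m+1,\dots,n\}$.

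Since $z\in\ell_p$ and $s<p$, H\"older's inequality applied to the tails of $z$ gives
\begin{equation}\label{head}
mz_m^s\le\sum_{j\le m}z_j^s=o(m^{1-s/p})=o(m^{s/r'}).
\end{equation}
Therefore $T:=(\sum_{j\in J}z_j^s)^{1/s}\ge(1-o(1))\lambda m^{1/r'}$.

For $j\in J$ put $u_j=(z_j/T)^{s-1}$, with $u_j=1$ if $s=1$, and let $y_j=u_jz_j$. Then $\|u\|_{s'}=1$, so H\"older's inequality gives
\[
\|(u_jw_j)_{j\in J}\|_r\le\|(w_j)_{j\in J}\|_p.
\]
Moreover $\sum_Jy_j=T$, and \eqref{head} gives $m\max_Jy_j\le mz_m^s/T^{s-1}=o(T)$. Choosing $m$ distinct indices one at a time, we see that $m!\,\mathsf e_m(y)\ge(T-m\max_Jy_j)^m$. Hence
\begin{equation}\label{em}
\mathsf e_m(y)^{1/m}\ge(1-o(1))\frac{eT}m\ge(1-o(1))\,e\,\lambda\,m^{-1/r}.
\end{equation}

Let $b_m=\|(z_j)_{j\le m}\|_p$, so that $b_m\to b$. Let $\Lambda$ be a norm-one functional of the first $m$ variables, with nonnegative coefficients and $\Lambda(z)=b_m$. Let $P$ be given by Theorem \ref{KSZ} in the variables indexed by $J$. Put
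\[
\beta=\frac{b^p}{1-b^p},\qquad l=\lfloor\beta m\rfloor,\qquad f(w)=\Lambda(w)^l\,P\bigl((u_jw_j)_{j\in J}\bigr).
\]
The two factors involve disjoint sets of variables. Thus $f^\sharp(z)=b_m^l\,\mathsf e_m(y)$, and
\[
\|f\|_\infty\le M(m,n)\max_{a_1^p+a_2^p=1}a_1^la_2^m=M(m,n)\left(\frac l{l+m}\right)^{l/p}\left(\frac m{l+m}\right)^{m/p}.
\]
Insert this in \eqref{ubp}, take $m$-th roots and multiply by $m^{1/r}$. Since $l/(l+m)\to b^p$, formulas \eqref{root} and \eqref{em} give in the limit
\[
b^\beta\,e\lambda\le e\kappa\,b^\beta(1-b^p)^{1/p}.
\]
Letting $\lambda\to L(z)$, we conclude that $b^p+(L(z)/\kappa)^p\le1$. \hfill$\square$

\bigskip
For the Fr\'echet space $H_b(\ell_p)$ of entire functions that are bounded on bounded sets, there is no boundary case. Its set of monomial convergence is defined in the same way, as a subset of $\ell_p$. The following result is due to \cite{GMMS} for $p\le2$.

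\begin{corollary}
For every $1<p<\infty$, $\mon H_b(\ell_p)=\{z\in\ell_p:\ L(z)<\infty\}$.
\end{corollary}

\begin{proof}
If $L(z)<\infty$, apply Theorem \ref{main}(a) to $z/\rho$ and $f(\rho\,\cdot)$ for large $\rho$. Conversely, if $z\in\mon H_b(\ell_p)$, the Baire category theorem gives $\rho>\|z\|_p$ and $C$ with $f^\sharp(z)\le C\sup_{\rho B_p}|f|$ on $H_b(\ell_p)$. Then $z/\rho$ satisfies \eqref{ubp} for all polynomials, and so $L(z)\le\rho\kappa$.
\end{proof}

\section{Remarks on the homogeneous case}

Let $\mon\mathcal P({}^m\ell_p)$ be the set of $z\in\ell_p$ such that $P^\sharp(z)<\infty$ for every continuous $m$-homogeneous polynomial $P$ on $\ell_p$. Define $\sigma$ by
\[
\frac1\sigma=\frac1s-\frac1{mr'}.
\]
Recall that the Lorentz space $\ell_{\sigma,t}$ consists of the $z$ with $\sum_j(j^{1/\sigma}z_j^*)^t/j<\infty$.

It is known that $\mon\mathcal P({}^m\ell_p)\subset\ell_{\sigma,\infty}$; see \cite{BDS}. For $p\le2$, it is shown in \cite{GMMS} that the set contains $\ell_\sigma$, and contains any given $\ell_{\sigma,t}$ with $t<\infty$ once $m$ is large enough. We now determine the second index. The degree is fixed here, so constants may depend on $m$, and a dyadic decomposition suffices.

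\begin{theorem}\label{hom}
For $m\ge2$ and $1<p<\infty$,
\[
\mon\mathcal P({}^m\ell_p)=\ell_{\sigma,\max\{p,m\}}.
\]
\end{theorem}

\begin{proof}
Assume $z=z^*$. Put $t=\max\{p,m\}$, $I_\nu=[2^\nu,2^{\nu+1})\cap\mathbb N$ and $a_\nu=2^{\nu/\sigma}z_{2^\nu}$. Then $z\in\ell_{\sigma,t}$ if and only if $a\in\ell_t$. Also $\ell_{\sigma,t}\subset\ell_p$, since $\sigma<p$.

\medskip
\emph{Sufficiency.} Let $a\in\ell_t$, and let $A$ be the symmetric $m$-linear form associated with $P$. For $\boldsymbol\nu=(\nu_1,\dots,\nu_m)$ with $\nu_1\ge\dots\ge\nu_m$, let $A_{\boldsymbol\nu}$ be the restriction of $A$ to $\ell_p(I_{\nu_1})\times\dots\times\ell_p(I_{\nu_m})$. We claim that
\begin{equation}\label{block}
\sum_{\mathbf i\in I_{\nu_1}\times\dots\times I_{\nu_m}}|A(e_{i_1},\dots,e_{i_m})|\le C\|A_{\boldsymbol\nu}\|\,2^{(\nu_1+\dots+\nu_m)/s-\nu_1/r'}.
\end{equation}
For $p\le2$, fix $i_2,\dots,i_m$; the sum over $i_1$ is at most $2^{\nu_1/p}\|A_{\boldsymbol\nu}\|$, and \eqref{block} follows. For $p>2$, the norm of $A_{\boldsymbol\nu}$ on the corresponding product of $\ell_\infty$ spaces satisfies $\|A_{\boldsymbol\nu}\|_\infty\le2^{(\nu_1+\dots+\nu_m)/p}\|A_{\boldsymbol\nu}\|$. Then \eqref{block} follows from the Cauchy--Schwarz inequality and the mixed Littlewood inequality \cite{BH},
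\[
\sum_{i_1}\Bigl(\sum_{i_2,\dots,i_m}|A_{\boldsymbol\nu}(e_{i_1},\dots,e_{i_m})|^2\Bigr)^{1/2}\le C\|A_{\boldsymbol\nu}\|_\infty.
\]

Write $d_l=\nu_1-\nu_l\ge0$, so that $d_1=0$. By symmetry and \eqref{block},
\begin{equation}\label{offset}
P^\sharp(z)\le C\sum_{d_2,\dots,d_m}2^{-(d_2+\dots+d_m)/(mr')}\sum_{\nu_1}\|A_{\boldsymbol\nu}\|\prod_{l=1}^ma_{\nu_1-d_l}.
\end{equation}
It suffices to bound the inner sum by $\|A\|\,\|a\|_t^m$. If $p\le m$, this is H\"older's inequality.

If $p>m$, fix $d_2,\dots,d_m$ and a finite set of values $\nu$ of $\nu_1$. For each $\nu$, choose vectors $x_\nu^l$ supported in $I_{\nu-d_l}$, of norm $a_{\nu-d_l}$, such that $A(x_\nu^1,\dots,x_\nu^m)$ equals the corresponding term of the inner sum. Let $\epsilon_\nu^l$, for $l<m$, be independent random signs, and put $\epsilon_\nu^m=\epsilon_\nu^1\cdots\epsilon_\nu^{m-1}$. Then
\[
\sum_\nu A(x_\nu^1,\dots,x_\nu^m)=\E\,A\Bigl(\sum_\nu\epsilon_\nu^1x_\nu^1,\dots,\sum_\nu\epsilon_\nu^mx_\nu^m\Bigr)\le\|A\|\,\|a\|_p^m,
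\]
because for fixed $l$ the vectors $x_\nu^l$ are disjointly supported. Thus \eqref{offset} is finite.

\medskip
\emph{Necessity.} Let $z\in\mon\mathcal P({}^m\ell_p)$. As in \eqref{ubp}, $P^\sharp(z)\le C\|P\|$ for all $P$. For $2^\nu\ge2m$, Theorem \ref{KSZ} gives a polynomial in the variables indexed by $I_\nu$, whose norm on $\ell_p$ is at most $C2^{\nu/r'+m\nu(1/r-1/p)}$. Its majorant at $z$ is at least $c\,2^{m\nu}z_{2^{\nu+1}}^m$, with $c>0$ independent of $\nu$. After normalization we obtain $P_\nu$ with $\|P_\nu\|=1$ and $P_\nu^\sharp(z)\ge c'a_{\nu+1}^m$.

For a finitely supported sequence $\lambda_\nu\ge0$,
\[
\Bigl\|\sum_\nu\lambda_\nu P_\nu\Bigr\|\le\sup_{\|v\|_p\le1}\sum_\nu\lambda_\nu|v_\nu|^m=\|\lambda\|_{(t/m)'}.
\]
Hence $\sum_\nu\lambda_\nu a_{\nu+1}^m\le C\|\lambda\|_{(t/m)'}$, and by duality $a\in\ell_t$.
\end{proof}

Two questions remain beyond the reach of these arguments. One is the case of equality in Theorem \ref{main}. The other is the value of $\lim_nK(B_1^n)$: for $p=1$ the radius does not tend to zero, and polynomials of low degree can no longer be neglected.

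\end{document}
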